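\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Dihedral critical elements and Bass units]{Dihedral critical elements in simple groups and free companions of Bass units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gon\c{c}alves, Guralnick and del R\'{\i}o determined the finite simple groups having a dihedral $p$-critical element, for $p>3$. We give a short proof of their theorem, in which one elementary argument on Weyl groups covers all Lie types. The groups that occur are certain $\PSL(2,q)$. We then show that every Bass unit of infinite order based on such an element has a power which generates a non-abelian free group together with a power of a bicyclic unit. This was known for even $q$ and for some odd $q$. Our argument is shorter and works for every $q$, so it also completes the proof of a conjecture of Gon\c{c}alves and del R\'{\i}o.
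\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group. Unless $G$ is abelian or a Hamiltonian $2$-group, the unit group of the integral group ring $\Z G$ has non-abelian free subgroups, as was shown by Sehgal \cite{Sehgal78} and by Hartley and Pickel \cite{HP80}. Explicit free subgroups have been built from two families of units; see for instance \cite{MS97,GP06,GR08}.

For $g\in G$ of order $n$ put $\widehat g=1+g+\dots+g^{n-1}$. The \emph{Bass units based on $g$} are the elements
$$u_{k,m}(g)=(1+g+\dots+g^{k-1})^m+\frac{1-k^m}{n}\,\widehat g \qquad (k,m\ge 1,\ k^m\equiv 1 \bmod n).$$
The \emph{bicyclic units} are the elements $1+(1-g)h\widehat g$ and $1+\widehat g h(1-g)$ with $g,h\in G$. (Using $g-1$ instead of $1-g$ replaces them by their inverses, which makes no difference below.) A unit $v$ is a \emph{free companion} of a unit $u$ if $\GEN{u^n,v^n}$ is free of rank two for some $n\ge 1$. Gon\c{c}alves and del R\'{\i}o proposed the following statement and proved it for solvable groups.

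\begin{conjecture}\label{Conj}\cite{GR11}
If a Bass unit based on an element of prime order has infinite order modulo the center of the unit group of $\Z G$, then some Bass unit or bicyclic unit is a free companion of it.
\end{conjecture}

Their inductive approach leads to the following notions. The \emph{dihedralizer} of $g\in G$ is $D_G(g)=\{x\in G: g^x=g^{\pm1}\}$, where $g^x=x\inv gx$. An element $g$ of prime order $p$ is \emph{dihedral $p$-critical} if $D_G(g)\ne G$, whereas $D_H(g)=H$ for all proper subgroups $H$ containing $g$, and $D_{G/N}(gN)=G/N$ for all normal subgroups $N\ne1$. The results of \cite{GR11} reduce Conjecture~\ref{Conj} to Bass units based on dihedral $p$-critical elements of simple groups, with $p>3$ (see also the introduction of \cite{GGR}). These elements were classified by Gon\c{c}alves, Guralnick and del R\'{\i}o, and our first aim is a simpler proof of their result.

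\begin{theorem}\label{Class}\cite[Theorem~1]{GGR}
Let $p>3$ be a prime. An element of order $p$ of a finite simple group $G$ is dihedral $p$-critical precisely in the following cases:
\begin{enumerate}
\item $p=5$ and $G\cong\PSL(2,5)$;
\item $p>5$ and $G\cong\PSL(2,l^r)$, where $l\ne p$ is a prime of multiplicative order $2r$ modulo $p$.
\end{enumerate}
\end{theorem}

The proof in \cite{GGR} uses a theorem of Guralnick and Robinson \cite{GR93} to make the Sylow $p$-subgroups cyclic. It then treats the exceptional groups with the tables of Liebeck, Saxl and Seitz \cite{LSS92}, and the classical groups through their natural modules. More recently Guralnick, Tong-Viet and Tracey \cite[Theorem~3]{GTT} determined the cyclic weakly subnormal $p$-subgroups of finite groups. That result is more general, but it rests on extensive classifications of maximal overgroups.

We keep from \cite{GGR} the idea of showing that the element avoids the parabolic subgroups, is regular, and lies in a maximal torus of index at most $2$ in its normalizer. The new point is that these properties already force the root system to have rank one, for elementary reasons. So we need neither \cite{GR93} nor \cite{LSS92}, and we do not separate classical from exceptional groups. Like \cite{GGR}, we use the classification of finite simple groups, Dickson's list of subgroups of $\PSL(2,q)$, and tabulated data on the sporadic groups.

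Our second aim is the application to units.

\begin{theorem}\label{Units}
Let $a$ be a dihedral $p$-critical element of $G=\PSL(2,q)$, where $q$ is any prime power. Then every Bass unit of infinite order based on $a$ has a bicyclic free companion.
\end{theorem}

For $p=5$ this goes back to \cite{GR08}. In \cite{GGR} it is proved for even $q$ and for $q+1=2p$ by explicit matrix calculations. For the other odd $q$ a sufficient condition is given there, and checked by computer for $q<10000$. We replace the calculations by an irreducibility argument which applies to all $q$, and we recover the sufficient condition at the end of Section~\ref{SecOdd}. Together with the reduction of \cite{GR11}, which is used nowhere else in this paper, Theorems~\ref{Class} and~\ref{Units} give

\begin{corollary}
Conjecture~\ref{Conj} holds for every finite group.
\end{corollary}

\section{Dihedral $p$-critical elements}\label{SecClass}

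This section contains the proof of Theorem~\ref{Class}. Abelian groups have no dihedral $p$-critical elements, so let $G$ be a non-abelian finite simple group and let $g\in G$ have prime order $p>3$. The subgroup $D=D_G(g)$ normalizes $\GEN g$, so it is proper. Hence $g$ is dihedral $p$-critical, or \emph{critical} for short, if and only if every proper subgroup containing $g$ lies in $D$. A critical element therefore has the following two properties.
\begin{itemize}
\item[(A)] A proper subgroup containing a conjugate of $g$ has a normal subgroup of order $p$, namely the one generated by that conjugate.
\item[(B)] If $g$ is conjugate to $g^e$, then $e\equiv\pm1 \bmod p$, because $N_G(\GEN g)=D$.
\end{itemize}

\begin{lemma}\label{Alt}
If $G$ is alternating and $g$ is critical, then $p=5$ and $G=A_5\cong\PSL(2,5)$.
\end{lemma}

\begin{proof}
Some permutation conjugates $g$ to $g^2$. Its square is even and conjugates $g$ to $g^4$, so $p=5$ by (B). A product of disjoint $5$-cycles lies in a diagonally embedded $A_5$, and this subgroup is $G$ by (A).
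\end{proof}

\begin{lemma}\label{Spor}
If $G$ is sporadic or the Tits group, then $g$ is not critical.
\end{lemma}

\begin{proof}
Suppose that $g$ is critical. By (B), the generators of $\GEN g$ meet at least $(p-1)/2$ conjugacy classes. According to the character tables in \cite{Atlas}, they meet at most five classes, at most two if $p<19$, and only one if $p=5$ and $G\ne J_1,J_2,J_3,HN$. So $p=5$ and $G$ is one of these four groups.

Every maximal subgroup of index prime to $5$ contains a conjugate of $g$, and hence is conjugate to $D$. However, \cite{Atlas} lists two such subgroups of different orders in each case: $2\times A_5$ and $\PSL(2,11)$ in $J_1$; $A_5\times D_{10}$ and $5^2{:}D_{12}$ in $J_2$; $\PSL(2,16){:}2$ and $\PSL(2,19)$ in $J_3$; and $5$-local subgroups of orders $2^7\cdot5^6$ and $2^4\cdot3\cdot5^6$ in $HN$.
\end{proof}

By the classification of finite simple groups, we may assume from now on that $G=\bG^F/Z(\bG^F)$, where $\bG$ is a simple, simply connected algebraic group in characteristic $l$ and $F$ is a Steinberg endomorphism. This includes the Suzuki and Ree groups. The standard facts about these groups recalled below can be found in \cite[Chapters 14 and 21--26]{MT11} and \cite[Chapters 2 and 3]{GLS98}.

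\begin{lemma}\label{Par}
Let $g$ be critical. If $p=l$, then $p=5$ and $G\cong\PSL(2,5)$. If $p\ne l$, then no proper parabolic subgroup of $G$ contains $g$.
\end{lemma}

\begin{proof}
Let $p=l$, so that $g$ lies in a Borel subgroup $B$. The proper parabolic subgroups containing $B$ lie in $D$, so they do not generate $G$. Thus $G$ has $BN$-rank one and, as $l>3$, it is $\PSL(2,q)$ or $\PSU(3,q)$. By (A), $\GEN g$ is normal, hence central, in $O_p(B)$. So $g$ is the image of a transvection and lies in a subgroup isomorphic to $\SL(2,p)$ or $\PSL(2,p)$. Now (A) gives $G\cong\PSL(2,p)$. In this group $g$ is conjugate to $g^4$, so $p=5$ by (B).

Let $p\ne l$. If $g$ lies in a proper parabolic subgroup $P$, then (A) gives $[g,O_l(P)]\le\GEN g\cap O_l(P)=1$. This is impossible, because $C_P(O_l(P))\le O_l(P)$ \cite[Corollary~3.1.4]{GLS98}.
\end{proof}

The next argument is essentially that of \cite{GGR}. It uses Dickson's theorem \cite[II.8.27]{Huppert}: a proper subgroup of $\PSL(2,l^r)$ lies in a Borel subgroup, or is cyclic or dihedral, or is isomorphic to $A_4$, $S_4$, $A_5$, $\PSL(2,l^t)$ or $\PGL(2,l^t)$, with $t$ a proper divisor of $r$. Moreover, $A_5$ occurs as a subgroup whenever $5$ divides the group order.

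\begin{lemma}\label{L2}
Theorem~\ref{Class} holds for $G=\PSL(2,q)$, $q=l^r$.
\end{lemma}

\begin{proof}
Let $g$ be critical. By Lemma~\ref{Par} we may assume that $p\ne l$, and then a Borel subgroup contains no Sylow $p$-subgroup of $G$. Thus $p\mid q+1$, and the order of $l$ modulo $p$ is $2t$ for some $t\mid r$. The Sylow $p$-subgroups are cyclic, so every subgroup of order divisible by $p$ contains a conjugate of $g$. This applies to $\PSL(2,l^t)$, which is simple because $l^t\ge p-1\ge4$, and to $A_5$ if $p=5$. By (A) we get $t=r$, and $G\cong A_5$ if $p=5$.

Conversely, in both cases of Theorem~\ref{Class}, the proper subgroups of order divisible by $p$ in Dickson's list are cyclic or dihedral. Those containing $g$ therefore lie in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Class}]
By the preceding lemmas, it suffices to show that $\bG=\SL_2$ whenever $g$ is critical and $p\ne l$.

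Lift $g$ to a $p$-element $s\in\bG^F$. Since $s$ is semisimple and $\bG$ is simply connected, $\bC=C_\bG(s)$ is connected and reductive, by Steinberg's theorem. Choose an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup of $\bC$. Then $\bT$ is a maximal torus of $\bG$ containing $s$. Let $W=N_\bG(\bT)/\bT$ act on the Euclidean space $E=X(\bT)\otimes\R$, and rescale all roots to length one. Recall that $F$ acts on $E$ as a positive multiple of an isometry $\phi$ which permutes the roots, and that
$$N_\bG(\bT)^F/\bT^F\cong C_W(\phi).$$
Recall also that $\phi\in W\gamma$, where $\gamma$ permutes a system of simple roots by a symmetry of the Coxeter graph.

\medskip
\noindent\emph{Step 1. $\phi$ fixes no non-zero vector, and $\bC=\bT$.}

If $\phi$ fixed $y\ne0$, then $\bT$ and the root subgroups $U_\alpha$ with $(\alpha,y)\ge0$ would generate a proper $F$-stable parabolic subgroup containing $s$, contrary to Lemma~\ref{Par}. By the choice of $\bT$, the sum of the positive roots of $\bC$ is fixed by $\phi$. So this sum is zero, and $\bC$ has no roots.

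\medskip
\noindent\emph{Step 2. $|C_W(\phi)|\le2$.}

The image of $N=N_\bG(\bT)^F$ in $G$ has an abelian normal subgroup containing $g$. Hence it is proper and lies in $D$. So the elements of $N$ centralizing $g$ form a subgroup of index at most $2$, and it is enough to show that each such element $x$ lies in $\bT$.

We have $s^x=zs$ with $z\in Z(\bG)$, and $z^p=1$ because $s^p$ is central. If $x\notin\bT=\bC$, then $z$ has order $p>3$, which forces $\bG=\SL_n$. The eigenvalues of $s$ are distinct by Step~1, have the same $p$-th power, and are permuted by multiplication by the scalar $z$. Thus they are $\lambda,\lambda z,\dots,\lambda z^{p-1}$, where $\lambda^p=\det s=1$. It follows that $s$ and $s^2$ are conjugate in $\bG$. As $\bC$ is connected, they are conjugate in $\bG^F$ by the Lang--Steinberg theorem. This contradicts (B).

\medskip
\noindent\emph{Step 3. $\phi^2=1$.}

Suppose not. By Step~2, neither $\phi$ nor $-\phi$ lies in $W$. In particular $\gamma\ne1$, so $\gamma$ has order $\delta=2$ or $3$. If $-1\notin W$ (types $A_n$ with $n>1$, $D_n$ with $n$ odd, and $E_6$), then the only non-trivial symmetry of the graph is $-w_0$, where $w_0$ is the longest element of $W$. This would give $-\phi\in W$. Hence $-1\in W$ and $C_W(\phi)=\{\pm1\}$. Since $\phi^\delta\in C_W(\phi)$, we get $\phi^\delta=\pm1$.

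If $\delta=3$, then $W$ has type $D_4$, and conjugation by $\phi$ has orbits of length $1$ or $3$ on $W$. So $2=|C_W(\phi)|\equiv|W|=192 \bmod 3$, which is false.

If $\delta=2$, then $\phi^2=-1$. Take a root $\alpha$. It is orthogonal to $\phi\alpha$, because $(\alpha,\phi\alpha)=(\phi\alpha,-\alpha)$. The reflections in $\alpha$ and $\phi\alpha$ thus commute and are interchanged by $\phi$. Their product is a non-trivial element of $C_W(\phi)$, so it is $-1$. Therefore $E$ is a plane and $\phi$ is a quarter turn. But then $\phi$ commutes with all rotations in $W$, and there are at least three of them. This contradicts Step~2.

\medskip
Steps 1 and 3 give $\phi=-1$. So $W=C_W(\phi)$ has order at most $2$, and $\bG=\SL_2$.
\end{proof}

\section{Strategy for the units}\label{SecStrategy}

From now on $G$ is a non-abelian finite simple group, $a\in G$ has prime order $p$, and $u=u_{k,m}(a)$ has infinite order. We will reduce the search for a free companion of $u$ to finding an irreducible module on which some element of $G$ has a one-dimensional fixed space.

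Put $\zeta=e^{2\pi i/p}$ and
$$\eta_j=1+\zeta^j+\dots+\zeta^{(k-1)j}=\frac{\zeta^{kj}-1}{\zeta^j-1}\qquad(j\in\F_p^*).$$
On a $\C G$-module, $\pi_0=\widehat a/p$ is the projection onto the fixed space of $a$. For $j\ne 0$, the projection onto the sum of the eigenspaces of $a$ for $\zeta^{j}$ and $\zeta^{-j}$ is
\begin{equation}\label{Proj}
\pi_j=\frac1p\sum_{b=0}^{p-1}\zeta^{jb}(a^b+a^{-b}).
\end{equation}
As $\eta_j^2=\zeta^{(k-1)j}|\eta_j|^2$, we have
\begin{equation}\label{Spec}
u^{2p}=\pi_0+\sum_{j=1}^{(p-1)/2}|\eta_j|^{2pm}\pi_j .
\end{equation}
Since $u^{2p}\ne1$, this shows that $k\not\equiv\pm1\bmod p$, and so $p>3$.

The following fact is known (compare \cite[Lemma~3.5]{GP06}); we include a direct proof.

\begin{lemma}\label{Eigen}
The maximum of $|\eta_j|$ is greater than $1$ and is attained exactly at $j=\pm1$. The minimum is less than $1$ and is attained exactly at $j=\pm1/k$.
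\end{lemma}

\begin{proof}
We may assume that $2\le k\le p-2$. Let $A$ be a set of $k$ distinct $p$-th roots of unity whose sum $z$ has the largest possible modulus. If $\omega\in A$ and $\omega'$ is a $p$-th root of unity outside $A$, then $|z+\omega'-\omega|\le|z|$, so $\operatorname{Re}(\bar z\omega')<\operatorname{Re}(\bar z\omega)$. Thus $A$ consists of consecutive roots.

Hence $|\eta_j|\le|\eta_1|$, with equality only if $I=\{0,j,\dots,(k-1)j\}$ is an interval modulo $p$. The set $(I+j)\setminus I$ has one element, and for an interval of length between $2$ and $p-2$ this forces $j=\pm1$. Moreover $|\eta_{\pm1}|=\sin(k\pi/p)/\sin(\pi/p)>1$. The second assertion follows from the first, because replacing $(k,j)$ by $(1/k,kj)$ inverts $\eta_j$.
\end{proof}

Let $K$ be a subfield of $\C$ with $[K(\zeta):K]=p-1$, and let $V$ be a finite-dimensional $KG$-module. The next lemma is a rank one version of the ping-pong theorem of Gon\c{c}alves and Passman \cite{GP06}. The use of rank one operators and of the minimal polynomial of $\zeta$ in this problem comes from \cite{GGR}.

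\begin{lemma}\label{Ping}
Let $v$ be a bicyclic unit such that $v-1$ acts on $V$ as $w\mapsto f(w)\psi$, with $f\in V^*$ and $\psi\in V$. If $f((a^b+a^{-b})\psi)\ne0$ for some $b$, then $v$ is a free companion of $u$.
\end{lemma}

\begin{proof}
From $(v-1)^2=0$ we get $f(\psi)=0$. So the polynomial
$$\sum_{b=0}^{p-1}f((a^b+a^{-b})\psi)\,t^b\in K[t]$$
is $t$ times a non-zero polynomial of degree less than $p-1$, and it vanishes at no primitive $p$-th root of unity. Extending scalars to $\C$ and using (\ref{Proj}), we obtain $f(\pi_j\psi)\ne0$ for every $j\ne0$.

Choose a $G$-invariant hermitian norm and rescale $f$ and $\psi$ to norm one. Then $v^nw=w+ncf(w)\psi$ for a constant $c\ne0$. Let $S$ be the operator given by $u^{2p}$. By (\ref{Spec}) and Lemma~\ref{Eigen}, $S^n/\|S^n\|$ tends to $\pi_1$ as $n\to+\infty$ and to $\pi_{1/k}$ as $n\to-\infty$. So there is $0<\epsilon<1/2$ such that $|f(S^n\psi)|\ge5\epsilon\|S^n\|$ for all large $|n|$. Put
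$$X=\{\lambda w:\lambda\in\C^*,\ \|w-\psi\|<\epsilon\},\qquad Y=\{w\ne0:|f(w)|\ge2\epsilon\|w\|\}.$$
If $\|w-\psi\|<\epsilon$, then $|f(w)|<\epsilon<2\epsilon\|w\|$, and for large $|n|$ we have
$$|f(S^nw)|\ge4\epsilon\|S^n\|\ge2\epsilon\|S^nw\|.$$
Thus $X\cap Y=\emptyset$ and $S^nX\subseteq Y$. If $w\in Y$ and $n\neq 0$, then $v^nw$ is a non-zero multiple of $\psi+w/(ncf(w))$, and the second summand has norm at most $1/(2\epsilon|nc|)$. Thus $v^nY\subseteq X$ for large $|n|$. By the ping-pong lemma, $u^{2pn}$ and $v^{2pn}$ generate a free group of rank two when $n$ is large.
\end{proof}

To meet the hypothesis of Lemma~\ref{Ping} we make two independent choices: first a conjugate of $a$, and then the bicyclic unit.

\begin{lemma}\label{Line}
Suppose that $V$ is irreducible and non-trivial, and that the fixed space of some $g\in G$ on $V$ has dimension one. Then $u$ has a bicyclic free companion.
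\end{lemma}

\begin{proof}
The element $\widehat g$ acts as $w\mapsto f(w)e$, where $e$ and $f$ span the fixed spaces of $g$ on $V$ and on $V^*$, respectively. The form $f$ is not $G$-invariant and the conjugates of $a$ generate $G$. Hence $f\circ x\ne f$ for some conjugate $x$ of $a$.

The numbers $\zeta^j+\zeta^{-j}$ with $j\ne0$ do not lie in $K$, because $[K(\zeta):K]>2$. So every eigenvector of $x+x\inv$ in $V^*$ has eigenvalue $2$ and is fixed by $x$. Consequently $f'=f\circ(x+x\inv)$ is not a multiple of $f$, that is, $f'\circ(1-g)\ne0$. The vectors $he$ with $h\in G$ span $V$, so we can choose $h$ such that $\psi=(1-g)he$ satisfies $f'(\psi)\ne0$.

Let $v=1+(1-g)h\widehat g$. Then $v-1$ acts as $w\mapsto f(w)\psi$, so $v$ is a free companion of $u_{k,m}(x)$ by Lemma~\ref{Ping}. If $a=x^y$, the bicyclic unit $v^y$ is a free companion of $u$.
\end{proof}

\section{$q$ even}\label{SecEven}

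Let $G$, $a$ and $u$ be as in Theorem~\ref{Units}. The infinite order of $u$ forces $p>3$, so $q\ge4$ and $G$ is simple.

Suppose that $q$ is even. Then $p\nmid q-1$ by Lemma~\ref{Par}, so the field $K$ generated by the $(q-1)$-th roots of unity satisfies $[K(\zeta):K]=p-1$. Let $\chi\colon B\to K^*$ be a non-trivial character of a Borel subgroup, factoring through $\F_q^*$, and let $V$ be the induced $KG$-module. As $q-1$ is odd, $\chi\ne\chi\inv$, and so $V$ is irreducible by Mackey's criterion. A cyclic subgroup $\GEN g$ of order $q+1$ acts regularly on the projective line $G/B$. Hence $V$ restricts to the regular $K\GEN g$-module, whose fixed space has dimension one. Lemma~\ref{Line} now proves Theorem~\ref{Units} for even $q$.

\section{$q$ odd}\label{SecOdd}

For odd $q$ take $K=\Q$, and let $V$ consist of the rational-valued functions on the projective line whose values sum to zero. This module is non-trivial, and it is irreducible because $G$ is doubly transitive. A cyclic subgroup $\GEN g$ of order $(q+1)/2$ has two orbits $O_0$ and $O_1$ on the line, both regular. So its fixed space on $V$ is spanned by the difference of characteristic functions $e=1_{O_0}-1_{O_1}$. Lemma~\ref{Line} applies again, and the proof of Theorem~\ref{Units} is complete.

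Although it is no longer needed for existence, the explicit criterion of \cite[Theorem~3]{GGR} also follows at once from Lemma~\ref{Ping}.

\begin{corollary}
With this notation, suppose that $a\in\GEN g$ and that $h\in G$ satisfies
$$\sum_{O\subseteq O_0}|h(O)\cap O_0|\,|O\cap g^h(O_1)|\ne\sum_{O\subseteq O_1}|h(O)\cap O_0|\,|O\cap g^h(O_0)|,$$
where $O$ runs over the $a$-orbits. Then $v=1+(1-g^h)h\widehat{g^h}$ is a free companion of $u$.
\end{corollary}

\begin{proof}
The element $v-1=(1-g^h)\widehat g h$ acts on $V$ as $w\mapsto f(w)\psi$, where
$$f(w)=\sum_{x\in O_0}(hw)(x),\qquad \psi=(1-g^h)e=2\bigl(1_{O_0\cap g^h(O_1)}-1_{O_1\cap g^h(O_0)}\bigr).$$
Now $f(\widehat a\psi)=\sum_O|h(O)\cap O_0|\sum_{x\in O}\psi(x)$ is twice the difference between the two sums in the statement, so it is not zero. Since $2\widehat a=\sum_{b=0}^{p-1}(a^b+a^{-b})$, Lemma~\ref{Ping} applies.
\end{proof}

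\begin{thebibliography}{99}

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{GGR} J.~Z. Gon\c{c}alves, R.~M. Guralnick and \'A. del R\'{\i}o, \emph{Bass units as free factors in integral group rings of simple groups}, J. Algebra \textbf{404} (2014), 100--123. Numbering as in arXiv:1302.1751.

\bibitem{GP06} J.~Z. Gon\c{c}alves and D.~S. Passman, \emph{Linear groups and group rings}, J. Algebra \textbf{295} (2006), 94--118.

\bibitem{GR08} J.~Z. Gon\c{c}alves and \'A. del R\'{\i}o, \emph{Bicyclic units, Bass cyclic units and free groups}, J. Group Theory \textbf{11} (2008), 247--265.

\bibitem{GR11} J.~Z. Gon\c{c}alves and \'A. del R\'{\i}o, \emph{Bass cyclic units as factors in a free group in integral group ring units}, Internat. J. Algebra Comput. \textbf{21} (2011), 531--545.

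\bibitem{GLS98} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.

\bibitem{GR93} R.~M. Guralnick and G.~R. Robinson, \emph{On extensions of the Baer--Suzuki theorem}, Israel J. Math. \textbf{82} (1993), 281--297.

\bibitem{GTT} R.~M. Guralnick, H.~P. Tong-Viet and G. Tracey, \emph{Weakly subnormal subgroups and variations of the Baer--Suzuki theorem}, arXiv:2402.00804.

\bibitem{HP80} B. Hartley and P.~F. Pickel, \emph{Free subgroups in the unit groups of integral group rings}, Canad. J. Math. \textbf{32} (1980), 1342--1352.

\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{LSS92} M.~W. Liebeck, J. Saxl and G.~M. Seitz, \emph{Subgroups of maximal rank in finite exceptional groups of Lie type}, Proc. London Math. Soc. \textbf{65} (1992), 297--325.

\bibitem{MT11} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge University Press, 2011.

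\bibitem{MS97} Z.~S. Marciniak and S.~K. Sehgal, \emph{Constructing free subgroups of integral group ring units}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1005--1009.

\bibitem{Sehgal78} S.~K. Sehgal, \emph{Topics in Group Rings}, Marcel Dekker, 1978.

\end{thebibliography}

\end{document}
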